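\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ph}{\varphi}

\numberwithin{equation}{section}

\begin{document}

\title[Hereditary hypercyclicity on Stein manifolds]{Hereditary hypercyclicity of composition operators\\ on Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zaj\c{a}c asked whether every hypercyclic composition operator on a connected Stein manifold is hereditarily hypercyclic. We show that the answer is positive in dimension one and negative in every higher dimension. There are counterexamples on $\C^q$ for $q\geq 2$, and on bounded complete hyperbolic domains for $q\geq 3$. They are neither frequently hypercyclic nor chaotic.
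\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}

Let $X$ be a connected complex manifold, and let $\OO(X)$ be the space of holomorphic functions on $X$ with the topology of locally uniform convergence. A holomorphic self-map $\ph\colon X\to X$ induces the {\sl composition operator} $C_\ph u:=u\circ\ph$ on $\OO(X)$. This operator is called
\begin{enumerate}
\item {\sl hypercyclic} if the set $\{u\circ\ph^n\colon n\geq 1\}$ is dense for some $u\in\OO(X)$,
\item {\sl hereditarily hypercyclic} if for every infinite set $J$ of positive integers the set $\{u\circ\ph^n\colon n\in J\}$ is dense for some $u\in \OO(X)$.
\end{enumerate}
The first example is due to Birkhoff \cite{Bi}.
\begin{teo}
If $\ph(z)=z+1$, then $C_\ph$ is hypercyclic on $\OO(\C)$.
\end{teo}

Universal functions for automorphisms of open Riemann surfaces were later studied by Montes-Rodr\'iguez \cite{MR}, and for self-maps of plane domains by Grosse-Erdmann and Mortini \cite{GM}. Zaj\c{a}c \cite{Za} characterized the hypercyclic composition operators on an arbitrary connected Stein manifold. He also found that on many manifolds the two notions above coincide \cite[Theorem 5.3 and Section 6]{Za}.

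\begin{teo}[Zaj\c{a}c]\label{zajac}
Let $X$ be a connected Stein manifold all of whose Carath\'eodory balls are relatively compact, or a simply connected or infinitely connected plane domain. Then every hypercyclic composition operator on $\OO(X)$ is hereditarily hypercyclic.
\end{teo}

In the introduction of \cite{Za} it is left as an open question whether the same holds on every connected Stein manifold. We answer this question in each dimension.

\begin{teo}[Riemann surfaces]\label{mainone}
On an open Riemann surface, every hypercyclic composition operator is hereditarily hypercyclic.
\end{teo}

In higher dimension the conclusion fails, together with two other standard strengthenings of hypercyclicity. An operator is {\sl frequently hypercyclic} if it has an orbit which visits each nonempty open set at a set of times of positive lower density. It is {\sl chaotic} if it is hypercyclic and its periodic vectors are dense.

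\begin{teo}[Euclidean spaces]\label{maintwo}
For every $q\geq 2$ there is $\ph\in\Aut(\C^q)$ such that $C_\ph$ is hypercyclic, but is not hereditarily hypercyclic, frequently hypercyclic or chaotic.
\end{teo}

The iterates of this automorphism carry any given compact set far away at certain times, and bring part of the unit ball back to itself at other times. This cannot happen on a complete Kobayashi hyperbolic manifold, see Theorem \ref{abate}. One might therefore expect Theorem \ref{zajac} to remain true with Kobayashi balls in place of Carath\'eodory balls. Our last result shows that it does not. We write $\D$ for the unit disc and $\D^*:=\D\setminus\{0\}$.

\begin{teo}[Bounded domains]\label{mainthree}
In each of the following cases there is $\ph$ such that $C_\ph$ is hypercyclic on $\OO(X)$, but is not hereditarily hypercyclic, frequently hypercyclic or chaotic:
\begin{enumerate}
\item $q\geq 3$, $X=\D^*\times\D^*\times\D^{q-2}$, and $\ph$ is a holomorphic self-map of $X$;
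\item $q\geq 4$, $X\subset\C^q$ is a suitable bounded pseudoconvex domain with relatively compact Kobayashi balls, and $\ph$ is an automorphism of $X$.
\end{enumerate}
\end{teo}

In all these examples hypercyclicity fails along a set $J$ of upper density one. The constructions can also be arranged so that it fails along a subsequence of any prescribed increasing sequence, see Theorems \ref{generic} and \ref{bounded}. We do not know whether there is a counterexample on a bounded pseudoconvex domain of $\C^2$.

Theorem \ref{mainone} is proved by studying the action of $\ph$ on homology. For Theorem \ref{maintwo} we use that a small rotation, seen far from its center, looks like a translation, while a rotation with a small drift along its axis is conjugate to a translation. This allows a Baire category argument in the closure of a conjugacy class, a technique which goes back to Anosov--Katok \cite{AK} and Fathi--Herman \cite{FH}.

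For Theorem \ref{mainthree} the orbits have to leave every compact set, so the returns must take place elsewhere. We start from a skew product over a rotation, of the kind considered by Furstenberg \cite{Fu}, and lift it to a bounded domain with a torus action. Averaging over the tori recovers the returns of the skew product at the level of functions. In case (2) the lift uses a Reinhardt domain with a hyperbolic monomial automorphism, as in the example of C{\oe}ur\'e--Loeb \cite{CL}.

\section{Background}

\subsection{Hypercyclicity}
We use the following form of Birkhoff's transitivity theorem, see \cite[Chapter 1]{GP}.

\begin{teo}\label{birkhoff}
Let $T$ be a continuous linear operator on a separable Fr\'echet space.
\begin{enumerate}
\item Let $J$ be a set of positive integers. If for all nonempty open sets $U,V$ there is $n\in J$ with $T^n(U)\cap V\neq\emptyset$, then $\{T^nu\colon n\in J\}$ is dense for some $u$.
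\item If $T$ is hypercyclic, then it has dense range, and for all nonempty open sets $U,V$ there is $n\geq 1$ with $T^n(U)\cap V\neq\emptyset$.
\end{enumerate}
\end{teo}

All our negative statements come from a single property.

\begin{definition}
A {\sl sequence of blocks} is a sequence $(I_j)$ of nonempty finite sets of positive integers with $\min I_j\to\infty$. An operator $T$ {\sl skips} $(I_j)$ if there are an open neighborhood $U$ of $0$ and a nonempty open set $V$ such that, for infinitely many $j$,
\begin{equation}\label{skip}
T^n(U)\cap V=\emptyset,\qquad\forall n\in I_j.
\end{equation}
\end{definition}

\begin{lemma}\label{consequences}
Suppose that $T$ skips $(I_j)$, and let $J$ be the union of the blocks satisfying \eqref{skip}. Then no set $\{T^nu\colon n\in J\}$ is dense. If moreover $I_j=\{j,j+1,\dots,j^2\}$, then $J$ has upper density one, and $T$ is neither frequently hypercyclic nor chaotic.
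\end{lemma}
\begin{proof}
Given $u$, choose $c>0$ with $cu\in U$. Then $T^nu\notin c^{-1}V$ for all $n\in J$, which gives the first claim.

Let $I_j=\{j,\dots,j^2\}$. Then $J$ has upper density one, so the visits of the orbit of $u$ to $c^{-1}V$ have lower density zero. Finally, suppose that $T$ is chaotic. For some $m$ the open set $U\cap T^{-m}(V)$ is nonempty, and it contains a vector of some period $p$. Thus $m+kp\notin J$ for all $k\geq 0$. This is impossible because $J$ contains arbitrarily long intervals.
\end{proof}

\subsection{Separated sets}
\begin{definition}
Two compact subsets $K,L$ of a complex manifold $X$ are {\sl separated} if there is $g\in\OO(X)$ with $\re g<0$ on $K$ and $\re g>0$ on $L$.
\end{definition}

\begin{remark}\label{cutoff}
In this case $g(K)$ and $g(L)$ lie in two disjoint closed rectangles. By Runge's theorem, composing $g$ with polynomials gives functions $\theta_k\in\OO(X)$ converging uniformly to $1$ on $K$ and to $0$ on $L$.
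\end{remark}

The next lemma is the elementary part of the characterization in \cite{Za}.

\begin{lemma}\label{separation}
Let $\ph$ be a holomorphic self-map of a connected complex manifold $X$. If $C_\ph$ is hypercyclic, then $\ph$ is injective and
\begin{equation}\label{sep}
\text{for every compact $K\subset X$ there is $n\geq 1$ such that $K$ and $\ph^n(K)$ are separated.}
\end{equation}
Conversely, if $\ph$ is an automorphism satisfying \eqref{sep}, then $C_\ph$ is hypercyclic. For the injectivity we assume that $X$ is Stein.
\end{lemma}
\begin{proof}
On a Stein manifold holomorphic functions separate points, so $C_\ph$ can have dense range only if $\ph$ is injective. To get \eqref{sep}, apply Theorem \ref{birkhoff} to the open sets $\{u\colon\max_K\re u<0\}$ and $\{u\colon\min_K\re u>0\}$.

For the converse, let $u_0,u_1\in\OO(X)$ and let $K$ be compact. Take $n$ as in \eqref{sep}, and $\theta_k$ as in Remark \ref{cutoff} with $L=\ph^n(K)$. The functions
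$$v_k:=\theta_k u_0+(1-\theta_k)\,(u_1\circ\ph^{-n})$$
satisfy $v_k\to u_0$ and $v_k\circ\ph^n\to u_1$ uniformly on $K$. Theorem \ref{birkhoff} applies.
\end{proof}

\subsection{Hyperbolic manifolds}
The sequence $(\ph^n)$ is {\sl compactly divergent} if for every compact $K$ one has $\ph^n(K)\cap K=\emptyset$ for all large $n$.

\begin{teo}[{\cite[Theorem 1.1]{Ab}}]\label{abate}
Let $\ph$ be a holomorphic self-map of a connected taut manifold, for instance of a complete Kobayashi hyperbolic one. Then either $(\ph^n)$ is compactly divergent or every orbit is relatively compact.
\end{teo}

\part{Dimension one}

\section{Main result on Riemann surfaces}

This section contains the proof of Theorem \ref{mainone}. Let $X$ be an open Riemann surface and assume that $C_\ph$ is hypercyclic. We need three classical facts. The first two are due to Behnke and Stein (see \cite[\S\S 25, 28]{Fo}), and the third to Gunning and Narasimhan \cite{GN}.
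\begin{itemize}
\item[(a)] If $L\subset X$ is compact and $X\setminus L$ has no relatively compact component, then every function holomorphic near $L$ is a uniform limit on $L$ of elements of $\OO(X)$.
\item[(b)] If $\gamma\in H_1(X;\C)$ is nonzero, then $\int_\gamma\omega\neq0$ for some holomorphic $1$-form $\omega$.
\item[(c)] There is a holomorphic function on $X$ without critical points.
\end{itemize}

\begin{lemma}\label{noeigen}
The linear map $\ph_*\colon H_1(X;\C)\to H_1(X;\C)$ has no eigenvectors. In particular it is injective.
\end{lemma}
\begin{proof}
Suppose that $\gamma$ is a cycle with nonzero homology class and that $\ph_*\gamma$ is homologous to $a\gamma$, where $a\in\C$. Choose a holomorphic $1$-form $\omega$ with $\int_\gamma\omega=1$. Let $K$ be the support of $\gamma$, and take $n$ and $\theta_k$ as in \eqref{sep} and Remark \ref{cutoff}. The forms $\theta_k\omega$ are closed, hence
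$$a^n\int_\gamma\theta_k\omega=\int_{\ph^n_*\gamma}\theta_k\omega.$$
Letting $k\to\infty$ we find $a=0$. It follows that
$$\int_\gamma(v_1\circ\ph)\,d(v_2\circ\ph)=\int_{\ph_*\gamma}v_1\,dv_2=0,\qquad\forall v_1,v_2\in\OO(X).$$
Since $C_\ph$ has dense range, $\int_\gamma u_1\,du_2=0$ for all $u_1,u_2\in\OO(X)$. By (c) the form $\omega$ can be written as $u_1\,du_2$, which contradicts $\int_\gamma\omega=1$.
\end{proof}

\begin{lemma}\label{module}
If $E\subset H_1(X;\C)$ is a finite dimensional subspace, then $E\cap\ph^n_*E=\{0\}$ for all large $n$.
\end{lemma}
\begin{proof}
Regard $H_1(X;\C)$ as a $\C[t]$-module, with $t$ acting as $\ph_*$. Every nonconstant polynomial is a product of linear factors, so this module is torsion free by Lemma \ref{noeigen}. The submodule generated by $E$ is therefore free of finite rank, and we identify it with $\C[t]^r$. The elements of $E$ have degree less than some integer $N$, whereas the nonzero elements of $t^nE$ have degree at least $n$. Any $n\geq N$ will do.
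\end{proof}

\begin{lemma}\label{divergent}
The sequence $(\ph^n)$ is compactly divergent.
\end{lemma}
\begin{proof}
By \eqref{sep}, no nonempty compact set is mapped into itself, so no orbit is relatively compact. If $X$ is hyperbolic we apply Theorem \ref{abate}. The case $X=\C^*$ is ruled out by Lemma \ref{noeigen}. If $X=\C$, then $\ph$ is injective and has no fixed point, so it is a nontrivial translation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainone}]
Let $L\subset X$ be a compact subsurface with smooth boundary, not necessarily connected. By excision, the relatively compact components of $X\setminus L$ give a basis of $H_2(X,L;\C)$. Since $H_2(X;\C)=0$, the exact sequence of the pair shows that there is no such component if and only if $H_1(L;\C)\to H_1(X;\C)$ is injective. Call $L$ {\sl Runge} in this case.

Every compact set lies in a Runge subsurface $K$. Let $E$ be the image of $H_1(K;\C)$ in $H_1(X;\C)$. For all large $n$, Lemmas \ref{module} and \ref{divergent} give $E\cap\ph^n_*E=\{0\}$ and $K\cap\ph^n(K)=\emptyset$. As $\ph$ is injective, $L:=K\cup\ph^n(K)$ is a subsurface, and the map $H_1(L;\C)\to H_1(X;\C)$ is identified with
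$$E\oplus E\ni(\gamma,\gamma')\longmapsto\gamma+\ph^n_*\gamma'.$$
This map is injective, because $\ph_*$ is injective and $E\cap\ph^n_*E=\{0\}$. Thus $L$ is Runge.

Given $u_0,u_1\in\OO(X)$, apply (a) to the function equal to $u_0$ near $K$ and to $u_1\circ\ph^{-n}$ near $\ph^n(K)$. We obtain $v\in\OO(X)$ such that $v-u_0$ and $v\circ\ph^n-u_1$ are as small as we wish on $K$. Hence, for all nonempty open sets $U,V$, we have $C_\ph^n(U)\cap V\neq\emptyset$ for every large $n$. Theorem \ref{birkhoff} now applies to every infinite set $J$.
\end{proof}

\part{Higher dimension}

\section{Main result on Euclidean spaces}

From now on we fix an arbitrary sequence of blocks $(I_j)$. Let $q\geq2$. With the topology of locally uniform convergence of maps and of their inverses, $\Aut(\C^q)$ is a completely metrizable topological group. Let $\tau(z):=(z_1+1,z_2,\dots,z_q)$, and set
$$\mathcal T:=\overline{\{h\circ\tau\circ h^{-1}\colon h\in\Aut(\C^q)\}}.$$
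This is a Baire space, invariant under conjugation. By Lemma \ref{consequences}, the following result implies Theorem \ref{maintwo}.

\begin{teo}\label{generic}
For every $\ph$ in a dense $G_\delta$ subset of $\mathcal T$, the operator $C_\ph$ is hypercyclic and skips $(I_j)$.
\end{teo}

The returns are produced by rotations whose angle depends on the second coordinate. For $a\in\C^q$ and $0<\eta<1$ define
$$\alpha(s):=i\eta(1+s-a_2),\qquad R_{a,\eta}(z):=\bigl(e^{\alpha(z_2)}z_1+1,\,z_2,\dots,z_q\bigr).$$
For fixed $a$ we have $R_{a,\eta}\to\tau$ in $\Aut(\C^q)$ as $\eta\to0$.

\begin{lemma}\label{inT}
The automorphism $R_{a,\eta}$ belongs to $\mathcal T$.
\end{lemma}
\begin{proof}
Write $z=(z_1,z_2,z')$. For $\varepsilon>0$ consider
$$R^\varepsilon(z):=\bigl(e^{\alpha(z_2)}z_1+1,\,z_2+\varepsilon,\,z'\bigr),$$
which tends to $R_{a,\eta}$ as $\varepsilon\to0$. By Guichard's theorem \cite{Gu}, every entire function can be written as $F(s+\varepsilon)-F(s)$ with $F$ entire. Hence there are entire functions $\beta,\gamma$ such that
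$$\beta(s+\varepsilon)-\beta(s)=\alpha(s),\qquad\gamma(s+\varepsilon)-\gamma(s)=e^{-\beta(s+\varepsilon)}.$$
The automorphism
$$h(z):=\Bigl(\frac{z_2}{\varepsilon},\;e^{-\beta(z_2)}z_1-\gamma(z_2),\;z'\Bigr)$$
satisfies $h\circ R^\varepsilon=\tau\circ h$. Thus $R^\varepsilon$ is conjugate to $\tau$.
\end{proof}

\begin{lemma}\label{periodic}
Let $W$ be a neighborhood of $a$. For every sufficiently large $n$, the iterate $R_{a,\eta}^n$ has a fixed point in $W$.
\end{lemma}
\begin{proof}
Choose a real number $s$ with $|s|\leq\pi/(n\eta)$ and $n\eta(1+s)\in2\pi\Z$. If $n$ is large, then $(a_1,a_2+s,a')\in W$, and $\xi:=e^{i\eta(1+s)}$ is an $n$-th root of unity different from $1$. On the hyperplane $\{z_2=a_2+s\}$ the map $R_{a,\eta}$ acts by $z_1\mapsto\xi z_1+1$, whose $n$-th iterate is the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $\B$ be the open unit ball and $K_m:=m\overline\B$. For $m\geq1$ consider the open subsets of $\mathcal T$
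\begin{align*}
\mathcal A_m&:=\{\ph\colon K_m\text{ and }\ph^n(K_m)\text{ are separated for some }n\geq1\},\\
\mathcal B_m&:=\{\ph\colon\text{there is $j\geq m$ such that }\ph^n(\B)\cap\B\neq\emptyset\text{ for all }n\in I_j\}.
\end{align*}
We claim that they are dense. Let $\ph=h\circ\tau\circ h^{-1}$, and let $g$ be the first component of $h^{-1}$. Then $g\circ\ph^n=g+n$, so $g-n/2$ separates $K_m$ and $\ph^n(K_m)$ for large $n$. Thus $\ph\in\mathcal A_m$.

Next set $a:=h^{-1}(0)$ and $\ph_\eta:=h\circ R_{a,\eta}\circ h^{-1}$. By Lemma \ref{inT} we have $\ph_\eta\in\mathcal T$. By Lemma \ref{periodic} the map $\ph_\eta^n$ has a fixed point in $\B$ for all large $n$, so $\ph_\eta\in\mathcal B_m$. Since $\ph_\eta\to\ph$ as $\eta\to0$, the claim follows.

Let $\ph\in\bigcap_m(\mathcal A_m\cap\mathcal B_m)$. By Lemma \ref{separation} the operator $C_\ph$ is hypercyclic. Define
$$U:=\{u\colon\max_{\overline\B}|u|<1\},\qquad V:=\{u\colon\min_{\overline\B}|u|>1\}.$$
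If $\ph^n(\B)$ meets $\B$, then $C_\ph^n(U)\cap V=\emptyset$. Hence \eqref{skip} holds for infinitely many $j$.
\end{proof}

\section{Skew products over a rotation}\label{skewsection}

To pass to bounded domains we need an example whose orbits grow slowly. Theorem \ref{generic} gives no such control, so we construct a second example, on $Y:=\D^*\times\C$.

Let $A(\D)$ be the disc algebra with the supremum norm, and consider the Baire space
$$\mathcal P:=\partial\D\times\{b\in A(\D)\colon b(0)=0,\ \|b\|<1\}.$$
To $(\lambda,b)\in\mathcal P$ we associate the automorphism $\psi(w,z):=(\lambda w,z+b(w))$ of $Y$. For $n\geq1$,
$$\psi^n(w,z)=(\lambda^nw,\,z+S_n(w)),\qquad S_n(w):=\sum_{k=0}^{n-1}b(\lambda^kw).$$
Let $W:=\{\frac14<|w|<\frac34,\ |z|<1\}$, a relatively compact open subset of $Y$.

\begin{prop}\label{skew}
There is $(\lambda,b)\in\mathcal P$ such that
\begin{itemize}
\item[(a)] the automorphism $\psi$ satisfies \eqref{sep} on $Y$,
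\item[(b)] for infinitely many $j$ we have $\psi^n(W)\cap W\neq\emptyset$ for all $n\in I_j$.
\end{itemize}
\end{prop}
\begin{proof}
For $m\geq2$ let $K_m:=\{\frac1m\leq|w|\leq1-\frac1m,\ |z|\leq m\}$. Define open subsets $\mathcal A_m,\mathcal B_m$ of $\mathcal P$ as in the proof of Theorem \ref{generic}, with $\psi$ in place of $\ph$ and $W$ in place of $\B$. It suffices to show that they are dense.

Consider the pairs $(\lambda,b_0)\in\mathcal P$ in which $b_0$ is a polynomial and $\lambda$ is a root of unity of exact order $p>\deg b_0$. They are dense in $\mathcal P$. For such a pair we have $\sum_{k=0}^{p-1}b_0(\lambda^kw)=0$, because $b_0(0)=0$. Hence, if $Q$ is a polynomial vanishing at $0$ and $b(w)=b_0(w)+\varepsilon Q(w^p)$, then
\begin{equation}\label{drift}
S_n(w)=n\varepsilon Q(w^p)+O(1)\qquad\text{as }n\to\infty,
\end{equation}
uniformly on $\overline\D$. Let $\varepsilon>0$ be arbitrarily small.

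Take first $Q(s)=s$, and set $g(w,z):=z/(\varepsilon w^p)\in\OO(Y)$. By \eqref{drift} we have $g\circ\psi^n=n+O(1)$ on $K_m$. Thus $g-n/2$ separates $K_m$ and $\psi^n(K_m)$ for large $n$, and $(\lambda,b)\in\mathcal A_m$.

Take now $Q(s)=s(s-2^{-p})$. By \eqref{drift} and Hurwitz's theorem, for every large $n$ the function $S_n$ has a zero $w_n$ with $|w_n-\frac12|<\frac14$. Both $(w_n,0)$ and $\psi^n(w_n,0)=(\lambda^nw_n,0)$ lie in $W$. Thus $(\lambda,b)\in\mathcal B_m$.
\end{proof}

\begin{remark}\label{moredim}
For $k\geq0$, properties (a) and (b) persist if $Y,\psi,W$ are replaced by $Y\times\D^k$, $\psi\times{\sf id}$ and $W\times(\frac12\D)^k$.
\end{remark}

\section{Main result on bounded domains}

By Lemma \ref{consequences}, Theorem \ref{mainthree} follows from the next result.

\begin{teo}\label{bounded}
In each of the two cases of Theorem \ref{mainthree} there is $\ph$ such that $C_\ph$ is hypercyclic and skips $(I_j)$.
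\end{teo}

Both cases rely on a lifting principle. A {\sl monomial automorphism} of $(\C^*)^m$ is a map
$$T(t)=(c_1t^{A_1},\dots,c_mt^{A_m}),$$
where $c_i\in\C^*$ and $A_1,\dots,A_m$ are the rows of a matrix in $GL_m(\Z)$. It sends each torus $\{|t_1|=r_1,\dots,|t_m|=r_m\}$ onto another such torus, and it preserves their normalized Haar measures.

\begin{prop}\label{lift}
Let $Y,\psi,W$ be as in Proposition \ref{skew} or Remark \ref{moredim}. Let $T$ be a monomial automorphism of $(\C^*)^m$, and set $\Phi:=T\times\psi$. Let $X\subset(\C^*)^m\times Y$ be an open set with $\Phi(X)\subset X$, and assume that
\begin{itemize}
\item[(i)] for every $y\in Y$ the slice $X_y:=\{t\colon(t,y)\in X\}$ is a nonempty connected Reinhardt domain,
\item[(ii)] the restrictions of holomorphic functions on $(\C^*)^m\times Y$ are dense in $\OO(X)$.
\end{itemize}
Then $X$ is connected, and for $\ph:=\Phi|_X$ the operator $C_\ph$ is hypercyclic and skips $(I_j)$.
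\end{prop}
\begin{proof}
The projection $X\to Y$ is open and surjective with connected fibers, so $X$ is connected.

The automorphism $\Phi$ satisfies \eqref{sep} on $(\C^*)^m\times Y$, as one sees using functions of $y$ alone. By Lemma \ref{separation} the operator $C_\Phi$ has a dense orbit. By (ii), the restriction of this orbit to $X$ is a dense orbit of $C_\ph$.

For $u\in\OO(X)$ and $y\in Y$, let $Mu(y)$ be the constant term in the Laurent expansion of $u(\cdot,y)$ on $X_y$. It equals the mean of $u(\cdot,y)$ over any torus $\{|t_i|=r_i\}$ contained in $X_y$. The same torus can be used for all $y$ near a given point. Hence $M\colon\OO(X)\to\OO(Y)$ is a continuous linear map, with $M1=1$. Since $T$ carries a torus in $X_y$ to a torus in $X_{\psi(y)}$ and preserves Haar measure,
\begin{equation}\label{intertwine}
M(u\circ\ph)=(Mu)\circ\psi.
\end{equation}
The open sets
$$U:=\{u\colon\max_{\overline W}|Mu|<1\},\qquad V:=\{u\colon\min_{\overline W}|Mu|>1\}$$
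contain the constants $0$ and $2$ respectively. Suppose that $y$ and $\psi^n(y)$ both lie in $W$. For $u\in U$, equation \eqref{intertwine} gives $|M(u\circ\ph^n)(y)|<1$, so $u\circ\ph^n\notin V$. By property (b) of Proposition \ref{skew}, the operator $C_\ph$ skips $(I_j)$.
\end{proof}

It is enough to prove Theorem \ref{bounded} for $q=3$ in case (1) and for $q=4$ in case (2). Indeed, conditions (i) and (ii) persist under taking a product with $\D^k$, so Remark \ref{moredim} takes care of the higher dimensions. Below $Y=\D^*\times\C$, and $\lambda,b,\psi$ are given by Proposition \ref{skew}.

\subsection{A self-map of a product domain}

\begin{proof}[Proof of Theorem \ref{bounded}, case (1)]
Since $\|b\|<1$, the formula
$$\ph(t,w,\zeta):=\Bigl(\frac t2,\;\lambda w,\;\frac{\zeta+t\,b(w)}{2}\Bigr)$$
defines a self-map of $\D^*\times\D^*\times\D$. In the coordinates $(t,w,z)$, where $z:=\zeta/t$, this domain becomes
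$$X=\{(t,w,z)\in\C^*\times Y\colon|t|<1,\ |tz|<1\},$$
and $\ph$ becomes the restriction of $T\times\psi$ with $T(t)=t/2$. The slices $X_y$ are punctured discs, so (i) holds. The polynomials in $t^{\pm1},w^{\pm1},\zeta$ are dense in $\OO(\D^*\times\D^*\times\D)$, and they are holomorphic on $\C^*\times Y$, so (ii) holds. Proposition \ref{lift} gives the result.
\end{proof}

\subsection{An automorphism}
Consider the monomial automorphism $T(t_1,t_2):=(t_2,t_2^3/t_1)$ of $(\C^*)^2$. For $n\in\Z$ let $\chi_n(t)$ be the first coordinate of $T^n(t)$. Then $\chi_0=t_1$, $\chi_1=t_2$ and $\chi_{n+1}\chi_{n-1}=\chi_n^3$. Setting $\kappa:=(3+\sqrt5)/2$, we get
\begin{equation}\label{chi}
-\log|\chi_n(t)|=s_+\kappa^n+s_-\kappa^{-n},\qquad n\in\Z,
\end{equation}
where $(s_+,s_-)$ is obtained from $(\log|t_1|,\log|t_2|)$ by an invertible real linear map. The set
$$G:=\{t\in(\C^*)^2\colon s_+>0,\ s_->0\}\subset\D^*\times\D^*$$
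is a logarithmically convex Reinhardt domain, hence pseudoconvex, and $T(G)=G$. It is covered by the tube over a quadrant, that is, by a product of two half-planes. Its Kobayashi balls are therefore relatively compact.

Denote by $z_n$ the second coordinate of $\psi^n(w,z)$, and define
$$F_n(t,w,z):=\chi_n(t)\,z_n,\qquad\rho:=\sup_{n\in\Z}|F_n|,\qquad X:=\{x\in G\times Y\colon\rho(x)<1\}.$$
Since $|z_n|\leq|z|+|n|$, equation \eqref{chi} shows that $F_n\to0$ locally uniformly on $G\times Y$ as $|n|\to\infty$. Hence the supremum is attained, and $\rho$ is continuous and plurisubharmonic.

\begin{lemma}\label{conditions}
The open set $X$ is pseudoconvex and satisfies conditions {\rm(i)} and {\rm(ii)} of Proposition \ref{lift}. Moreover $\Phi=T\times\psi$ restricts to an automorphism of $X$.
\end{lemma}
\begin{proof}
We have $F_n\circ\Phi=F_{n+1}$, so $\rho\circ\Phi=\rho$ and $\Phi(X)=X$.

The slice over $(w,z)$ is defined by the inequalities
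$$s_+>0,\qquad s_->0,\qquad s_+\kappa^n+s_-\kappa^{-n}>\log|z_n|\quad\forall n\in\Z.$$
They describe a convex set in the variables $s_\pm$. As $|z_n|\leq|z|+|n|$, they all hold when $s_+$ and $s_-$ are large. This proves (i).

Being a sublevel set of a continuous plurisubharmonic function on the pseudoconvex domain $G\times Y$, the set $X$ is pseudoconvex and Runge in $G\times Y$ (see \cite[Section 4.3]{Ho}). The domain $G\times Y$ is Reinhardt, so the polynomials in $t_1^{\pm1},t_2^{\pm1},w^{\pm1},z$ are dense in $\OO(G\times Y)$. This proves (ii).
\end{proof}

\begin{lemma}\label{complete}
The domain $X$ is biholomorphic to a domain contained in $\D^4$, and its Kobayashi balls are relatively compact.
\end{lemma}
\begin{proof}
The map $(t_1,t_2,w,z)\mapsto(t_1,t_2,w,t_1z)$ is injective, and it sends $X$ into $\D^4$ because $t_1z=F_0$.

Let $E\subset X$ be a Kobayashi ball with center $x_0$. Holomorphic maps do not increase the Kobayashi distance, so the projection of $E$ to $G\times\D^*$ is relatively compact. Since $|z|<1/|t_1|$ on $X$, the set $E$ is relatively compact in $G\times Y$. Each $F_n$ maps $X$ to $\D$, and $|F_n(x_0)|\leq\rho(x_0)<1$. Hence there is $c<1$, independent of $n$, such that $|F_n|\leq c$ on $E$. The closure of $E$ in $G\times Y$ is thus a compact subset of $\{\rho\leq c\}\subset X$.
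\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}, case (2)]
By Lemmas \ref{conditions} and \ref{complete}, the set $X$ is biholomorphic to a bounded pseudoconvex domain of $\C^4$ with relatively compact Kobayashi balls, and $\ph:=\Phi|_X$ is an automorphism. By Proposition \ref{lift}, the operator $C_\ph$ is hypercyclic and skips $(I_j)$.
\end{proof}

\end{document}
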